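\documentclass{article}

\usepackage[margin=2.7cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\af}{\mathbb{A}}
\newcommand{\afnz}[1]{\mathbb{A}^{#1}\setminus\{0\}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\tbZ}{\tilde{\mathbb{Z}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\DMt}{\widetilde{\mathrm{DM}}}
\newcommand{\Mt}{\widetilde{\mathrm{M}}}
\newcommand{\Meta}{\widetilde{\mathrm{M}}_{\eta}}
\newcommand{\HH}{\mathrm{H}_{\mathrm{MW}}}
\newcommand{\Heta}{\mathrm{H}_{\eta}}
\newcommand{\HS}{\mathbf{HS}}
\newcommand{\Hom}{\mathrm{Hom}}
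\newcommand{\Thom}{\mathrm{Th}}
\newcommand{\thc}{\mathrm{th}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\form}[1]{\langle #1\rangle}

\title{Sphere bundles and the Milnor-Witt motivic cohomology\\ of linear algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of two computations of Peng: the MW-motive of the symplectic groups, and the $\eta$-inverted MW-motive of the Stiefel varieties, including $\GL_n$ and $\SL_n$.

Both are read off from Gysin sequences. For Stiefel varieties, the one geometric step is to rescale a vector of a frame and then slide it along a straight line to the next vector. This replaces the computation of attaching maps on which the earlier proofs rest.

We also recover the two cohomology rings.
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this article is to show that the Milnor-Witt motivic cohomology of $\Sp_{2n}$, and its $\eta$-inverted version for $\GL_n$ and $\SL_n$, follow from the formal properties of the theory with almost no geometry. For ordinary motives, split reductive groups were treated by Biglari \cite{Big} and Stiefel varieties by Williams \cite{Wil}. The three theorems below, which concern the category $\DMt(S)$ of Milnor-Witt motives \cite{BCDFO}, are due to Peng \cite{Peng1}.

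\begin{theorem}[Theorem \ref{SpMain}]\label{introSp}
For $n\geq1$, there are isomorphisms in $\DMt(S)$
\[
\Mt(\Sp_{2n})\cong\Mt(\afnz{2n})\otimes\Mt(\Sp_{2n-2})\cong\bigotimes_{i=1}^n\Mt(\afnz{2i})\cong\bigoplus_{I\subset\{1,\ldots,n\}}\tbZ(2\sigma(I))[4\sigma(I)-|I|],
\]
where $\sigma(I)$ is the sum of the elements of $I$.
\end{theorem}

Next, for $1\leq k\leq n$, let $V_k(\af^n)$ be the Stiefel variety, whose points are the linearly independent $k$-tuples in $\af^n$. Let $G_{n,k}$ be the following set of symbols, each having its subscript as degree:
\[
\alpha_{n-1}\ \text{ if $n$ is even},\qquad
\beta_{4j-1}\ \text{ for } n-k<2j<n,\qquad
\gamma_{n-k}\ \text{ if $n-k$ is even}.
\]

\begin{theorem}[Proposition \ref{additive} and Theorem \ref{SVRing}]\label{introRing}
As a graded-commutative $\Heta^*(S)$-algebra, the $\eta$-inverted cohomology $\Heta^*(V_k(\af^n))$ is presented by the generators $G_{n,k}$ and the relations
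\[
g^2=0\quad(g\neq\gamma_0),\qquad\gamma_0^2=[-1]\gamma_0\quad(\text{if } k=n).
\]
\end{theorem}

As in \cite{Peng1}, put $\HS_{2j}:=\Meta(\afnz{2j})$ and $\HS_{2j+1}:=\Meta(S)\oplus\Meta(S)(4j+1)[8j]$.

\begin{theorem}[Theorem \ref{SVMain}]\label{introMot}
There is an isomorphism in $\DMt(S)[\eta^{-1}]$
\[
\Meta(V_k(\af^n))\cong\HS_n\otimes\Bigl(\bigotimes_{n-k<2j<n}\HS_{2j+1}\Bigr)\otimes\Meta(\afnz{n-k+1}),
\]
where the first factor is omitted if $n$ is odd and the last is omitted if $n-k$ is odd.
\end{theorem}

In \cite{Peng1}, Theorem \ref{introSp} is deduced from Borel classes, a Leray-Hirsch theorem and a cofiber sequence built from matrix retractions. For Stiefel varieties, that article constructs further cofiber sequences, determines their attaching maps, and runs the homotopy Leray spectral sequence of \cite{ADN} after trivializing its monodromy. The closest work to ours is the sequel \cite{Peng2}, which proves an integral refinement of Theorem \ref{introMot} that we do not consider here. Following the topological computation \cite{CMV}, it uses the Gysin sequences of the maps $V_{k+1}(\af^n)\to V_k(\af^n)$. It still takes the Euler classes from the attaching maps of \cite{Peng1}, and it returns to the cofiber sequences of \cite{Peng1} to obtain the motive.

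We keep the Gysin induction of \cite{Peng2} and remove both of these inputs. The first is replaced by the following observation (Lemma \ref{key}). When $n-k$ is odd, multiplying the last vector of a $(k+1)$-frame by a unit $t$ multiplies the class of the fiber sphere by $\form{t}$. Once one more vector is available, this multiplication is homotopic to a map independent of $t$. The class must then die, so it is a multiple of the next Euler class. The second input is replaced by a formal argument showing that, for an iterated sphere bundle, a basis of the cohomology splits the motive (Lemma \ref{motive}). The same argument reduces Theorem \ref{introSp} to a count of degrees.

Several ideas are borrowed. Rescaling by $t$ is Levine's method \cite{Lev} for proving that $\eta$ kills Euler classes of odd rank; see also \cite[Theorem 1.3]{AnaSL} and \cite{Hau}. The homotopy imitates the usual proof of the hairy ball theorem \cite[Theorem 2.28]{Hat}. Lemma \ref{motive} is a standard cellularity argument, in the spirit of \cite{DI}. The degree counts for $\Sp_{2n}$ are essentially those of \cite[\S 4.3]{Peng1}, which follow \cite{Wil}. Sphere bundles are used for Grassmannians and flag varieties in \cite{AnaPB,HMW}. Our proofs rely only on the general facts recalled below and in Section \ref{gysinSec}.

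\subsection*{Notations and conventions}

We fix a perfect field $K$ with $\operatorname{char}K\neq2$ and a Noetherian $K$-scheme $S$. All constructions are carried out with smooth $K$-varieties, and in a statement over $S$ a variety $X$ stands for $X_S$. About $S$ we only use that base change $\DMt(K)\to\DMt(S)$ is an exact tensor functor sending $\Mt(X)$ to $\Mt(X_S)$ and $\eta$ to $\eta$. Pullbacks along projections are often left out of the notation.

\paragraph*{Milnor-Witt motives.}
We write $\tbZ$ for the unit object and $\HH^{p,q}(X)=\Hom(\Mt(X),\tbZ(q)[p])$. We have $\Mt(\afnz{r})\cong\tbZ\oplus\tbZ(r)[2r-1]$, and by \cite[\S 1.3]{BCDFO}
\begin{equation}\label{vanish}
\HH^{p,q}(K)=0\qquad\text{if } p>q,\ \text{ or if } p<q\leq0.
\end{equation}

\paragraph*{Inverting $\eta$.}
Let $\one$ be the unit of $\DMt[\eta^{-1}]$, and let $\Meta(X)$ be the image of $\Mt(X)$ in this category. We identify $\one(1)[1]$ with $\one$ by means of $\eta$, so that
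\begin{equation}\label{spheres}
\Meta(\afnz{r})\cong\one\oplus\one[r-1],\qquad\HS_{2j+1}\cong\one\oplus\one[4j-1].
\end{equation}
The groups $\Heta^d(X)=\Hom(\Meta(X),\one[d])$ form a graded-commutative ring, from which the bigraded theory is recovered by adjoining $\eta^{\pm1}$. Over $K$ they are the cohomology groups $\mathrm{H}^d(X,\mathbf{W})$ of the Witt sheaf \cite{BCDFO}. In particular they vanish for $d<0$, and $\Heta^*(K)=\mathrm{W}(K)$ lies in degree $0$.

A unit $u$ on $X$ gives classes $[u]$ and $\form{u}=1+[u]$ in $\Heta^0(X)$, with $\form{u}^2=1$ and $\form{-1}=-1$. Multiplication by $u$ on $X_+\wedge(\af^1/\Gm)$ acts in cohomology as $\form{u}$ (see \cite{Mor} and \cite[\S 6]{AnaSL}). Let $t$ be the coordinate of $\Gm$. The splitting $\Meta(\Gm)\cong\one\oplus\one$ is given by $1$ and $[t]$, so
\begin{equation}\label{Gm}
\Heta^*(\Gm\times X)\ \text{ is free over }\Heta^*(X)\text{ on } 1,[t],\ \text{ and hence also on } 1,\form{t}.
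\end{equation}

\paragraph*{Simple systems.}
Borrowing Borel's term, we call homogeneous classes $g_1,\ldots,g_s$ a \textbf{simple system} for $\HH^{*,*}(X)$ if the monomials $g_I=\prod_{i\in I}g_i$, for $I\subset\{1,\ldots,s\}$, form a basis over $\HH^{*,*}(K)$. We use the same term for $\Heta^*$.

\section{The Motive of the Symplectic Groups}

This section and the next deal with additive structures. Products are determined in Section \ref{ring}.

\subsection{Recollections on Gysin sequences}\label{gysinSec}

Let $E\to X$ be a vector bundle of rank $r\geq 1$ which is \textbf{oriented}, that is, equipped with a trivialization of its determinant. Let $E^\circ$ be the complement of the zero section and $\Thom(E)=E/E^\circ$. There is a Thom class $\thc(E)\in\HH^{2r,r}(\Thom(E))$, compatible with pullbacks and oriented isomorphisms, and equal to the suspension of $1$ for the trivial bundle \cite[Theorem 1.2]{AnaSL}. By Mayer-Vietoris it induces an isomorphism $\Mt(\Thom(E))\cong\Mt(X)(r)[2r]$ \cite[Theorem 3.9]{AnaTh}. Its restriction to the zero section is the Euler class $e(E)\in\HH^{2r,r}(X)$.

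By a \textbf{sphere bundle} of $E$ we mean a composite $Y\to E^\circ\to X$ whose first map is a torsor under a vector bundle, and so an $\af^1$-equivalence. The pair $(E,E^\circ)$ then gives an exact triangle
\begin{equation}\label{triangle}
\Mt(Y)\to\Mt(X)\to\Mt(X)(r)[2r]\xrightarrow{+1}
\end{equation}
and the Gysin sequence
\[
\cdots\to\HH^{p-2r,q-r}(X)\xrightarrow{e(E)}\HH^{p,q}(X)\to\HH^{p,q}(Y)\xrightarrow{\partial}\HH^{p-2r+1,q-r}(X)\xrightarrow{e(E)}\cdots.
\]
Here $\partial$ is defined by $\delta y=\thc(E)\cdot\partial y$, where $\delta$ is the connecting map of the pair. It is linear for the right action of $\HH^{*,*}(X)$ and commutes with pullback of oriented bundles.

All of this, and the next two lemmas, hold with the same proofs after inverting $\eta$. In that case $e(E)$ has degree $r$, and $\partial$ lowers degrees by $r-1$.

\begin{lemma}\label{split}
If $e(E)=0$, there is $y\in\HH^{2r-1,r}(Y)$ with $\partial y=1$. If $y\in\HH^{2r-1,r}(Y)$ is any class such that $\partial y$ is a unit, then $1,y$ is a basis of $\HH^{*,*}(Y)$ over $\HH^{*,*}(X)$.
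\end{lemma}
\begin{proof}
The first claim is exactness. In the second, $\partial$ is onto, so the Gysin sequence is short exact, and $y$ splits it.
\end{proof}

\subsection{From cohomology to motives}

\begin{lemma}\label{motive}
Let $X$ be obtained from $\Spec K$ by a finite tower of sphere bundles, and let the classes $g_i\in\HH^{p_i,q_i}(X)$ be a simple system. Then the monomials $g_I$ are the components of an isomorphism in $\DMt(S)$
\[
\Mt(X)\to N:=\bigotimes_i\bigl(\tbZ\oplus\tbZ(q_i)[p_i]\bigr).
\]
In particular, they form a basis of $\HH^{*,*}(X_S)$ over $\HH^{*,*}(S)$.
\end{lemma}
\begin{proof}
By base change we may take $S=\Spec K$. Let $C$ be the cone of the morphism. The objects $P$ such that $\Hom(C,P(q)[p])=0$ for all $p,q$ form a triangulated subcategory stable under twists. The hypothesis says that it contains $\tbZ$. It therefore contains $N$, and it contains $\Mt(X)$ by repeated use of \eqref{triangle}. Hence it contains $C$, and $\mathrm{id}_C=0$.
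\end{proof}

\subsection{Application to symplectic frames}

Give $\af^{2n}$ its standard symplectic form $\omega$. For $0\leq m\leq n$, let $X_m=\Sp_{2n}/\Sp_{2m}$ be the variety of sequences of $n-m$ mutually orthogonal pairs $(u,v)$ with $\omega(u,v)=1$. Thus $X_n=\Spec K$ and $X_0=\Sp_{2n}$. The orthogonal complement of these pairs is a symplectic bundle $E_m$ of rank $2m$ on $X_m$, oriented by the Pfaffian.

For $m\geq1$, a point of $X_{m-1}$ is a point of $X_m$ together with $u\in E_m^\circ$ and a solution $v\in E_m$ of $\omega(u,v)=1$. The solutions form a torsor under $u^\perp\cap E_m$, so $X_{m-1}\to X_m$ is a sphere bundle of $E_m$.

\begin{theorem}\label{SpMain}
The ring $\HH^{*,*}(X_m)$ has a simple system $b_{m+1},\ldots,b_n$, with $b_i$ of bidegree $(4i-1,2i)$. Consequently the isomorphisms of Theorem \ref{introSp} hold. Moreover, the natural map $\Mt(\Sp_{2n-2})\to\Mt(\Sp_{2n})$ is split injective.
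\end{theorem}
\begin{proof}
We use descending induction on $m$, the case $m=n$ being trivial. Suppose the claim holds for some $m\geq1$, and expand $e(E_m)\in\HH^{4m,2m}(X_m)$ in the basis $b_I$, where $I\subset\{m+1,\ldots,n\}$. The coefficient of $b_I$ lies in $\HH^{p,q}(K)$, with
\[
q=2m-2\sigma(I),\qquad p-q=q+|I|.
\]
If $I$ is empty, then $p>q$. Otherwise $\sigma(I)\geq m+|I|$, so $q\leq-2|I|$ and $p<q<0$. By \eqref{vanish}, $e(E_m)=0$. By Lemma \ref{split} there is a class $b_m$ on $X_{m-1}$ with $\partial b_m=1$, and any such class extends the simple system.

Lemma \ref{motive} now gives $\Mt(\Sp_{2n})\cong\bigotimes_{i=1}^n(\tbZ\oplus\tbZ(2i)[4i-1])$. Expanding this product, and comparing it with the one for $n-1$, yields Theorem \ref{introSp}.

Finally, the fiber of our tower over the base point of $X_{n-1}$ is the tower for $\Sp_{2n-2}$. The equations $\partial b_i=1$ for $i<n$ restrict to this fiber. The monomials in $b_1,\ldots,b_{n-1}$ therefore define a morphism out of $\Mt(\Sp_{2n})$ whose restriction to $\Mt(\Sp_{2n-2})$ is an isomorphism.
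\end{proof}

\section[The Motives of Stiefel Varieties]{The Motives of Stiefel Varieties, $\GL_n$ and $\SL_n$}

Fix $n$, write $V_k=V_k(\af^n)$, and let $V_0$ be the point. Our goal is the following.

\begin{proposition}\label{additive}
For $1\leq k\leq n$, the ring $\Heta^*(V_k)$ has a simple system indexed by $G_{n,k}$, with the prescribed degrees.
\end{proposition}

Let $(v_1,\ldots,v_k)$ be the tautological frame on $V_k$, and let $Q_k$ be the quotient of $\mathcal{O}^n$ by its span. This bundle has rank $n-k$ and is oriented by
\[
w_1\wedge\cdots\wedge w_{n-k}\mapsto\det(v_1,\ldots,v_k,w_1,\ldots,w_{n-k}).
\]
For $k<n$, the class of $v_{k+1}$ defines a map $V_{k+1}\to Q_k^\circ$, which is a torsor under the span of $v_1,\ldots,v_k$. So $V_{k+1}\to V_k$ is a sphere bundle of $Q_k$. We write $e_k\in\Heta^{n-k}(V_k)$ for its Euler class.

Before proving the proposition, we draw its consequences for motives.

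\begin{theorem}\label{SVMain}
The decomposition of Theorem \ref{introMot} holds. In particular, in $\DMt(S)[\eta^{-1}]$,
\begin{align*}
\Meta(V_k(\af^{2i}))&\cong\HS_{2i}\otimes\Meta(V_{k-1}(\af^{2i-1}))&&(k\geq1),\\
\Meta(V_k(\af^{2i+1}))&\cong\HS_{2i+1}\otimes\Meta(V_{k-2}(\af^{2i-1}))&&(k\geq2).
\end{align*}
\end{theorem}
\begin{proof}
Proposition \ref{additive} and Lemma \ref{motive} give $\Meta(V_k)\cong\bigotimes_{g\in G_{n,k}}(\one\oplus\one[\deg g])$. By \eqref{spheres}, the factors belonging to $\alpha_{n-1}$, $\beta_{4j-1}$ and $\gamma_{n-k}$ are $\HS_n$, $\HS_{2j+1}$ and $\Meta(\afnz{n-k+1})$. In each displayed formula, the two sides have the same factors.
\end{proof}

\begin{corollary}
We have $\Meta(\GL_n)\cong\Meta(\SL_n)\otimes\Meta(\Gm)$, and
\[
\Meta(\SL_{2i})\cong\HS_{2i}\otimes\bigotimes_{j=1}^{i-1}\HS_{2j+1},\qquad
\Meta(\SL_{2i+1})\cong\bigotimes_{j=1}^{i}\HS_{2j+1}.
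\]
\end{corollary}
\begin{proof}
Indeed $\GL_n=V_n$, and forgetting the last vector makes $\SL_n$ a torsor over $V_{n-1}$ under a vector bundle.
\end{proof}

\subsection{Rescaling the last vector}

Let $E\to X$ be oriented of rank $r$, let $u$ be a unit on $X$, and let $m_u$ be multiplication by $u$ on $E$. Then
\begin{equation}\label{scale}
m_u^*\thc(E)=\form{u}^r\,\thc(E)\quad\text{in }\Heta^r(\Thom(E)).
\end{equation}
Indeed, this group is $\mathrm{H}^0(X,\mathbf{W})$ by the Thom isomorphism, so the equality can be checked locally on $X$. There $\Thom(E)=X_+\wedge(\af^1/\Gm)^{\wedge r}$, and each factor contributes $\form{u}$.

\begin{lemma}\label{key}
Suppose $n-k=2j+1$ with $j\geq1$ and $k\geq0$. Then $1,e_{k+1}$ is a basis of $\Heta^*(V_{k+1})$ over $\Heta^*(V_k)$.
\end{lemma}
\begin{proof}
Let $a:\Gm\times V_{k+1}\to V_{k+1}$ multiply $v_{k+1}$ by $t$. Apply \eqref{scale} to the unit $t$ and the pullback of $Q_k$ to $\Gm\times V_k$. The rank is odd, so the Thom class is multiplied by $\form{t}$. Since $m_t$ fixes the zero section and $m_t^*$ commutes with $\delta$, we obtain in $\Heta^*(\Gm\times V_k)$
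\[
e_k=\form{t}e_k,\qquad\partial(a^*y)=\form{t}\,\partial y\quad\text{for all } y\in\Heta^*(V_{k+1}).
\]
By \eqref{Gm}, the first equation forces $e_k=0$. Choose $y\in\Heta^{2j}(V_{k+1})$ with $\partial y=1$, and use \eqref{Gm} to write
\[
a^*y=y_++\form{t}y_-,\qquad y_\pm\in\Heta^{2j}(V_{k+1}).
\]
The second equation reads $\partial y_++\form{t}\partial y_-=\form{t}$, so $\partial y_-=1$.

Now let $f:V_{k+2}\to V_{k+1}$ be the projection, and consider the homotopy
\begin{align*}
\af^1\times\Gm\times V_{k+2}&\to V_{k+1},\\
(s,t,v_1,\ldots,v_{k+2})&\mapsto\bigl(v_1,\ldots,v_k,\ (1-s)t\,v_{k+1}+s\,v_{k+2}\bigr).
\end{align*}
It is well defined because $(1-s)t$ and $s$ have no common zero. At $s=0$ it pulls $y$ back to $f^*y_++\form{t}f^*y_-$. At $s=1$ it factors through the projection to $V_{k+2}$. By homotopy invariance and \eqref{Gm}, it follows that $f^*y_-=0$.

The bundle $Q_{k+1}$ has rank $2j$, so the Gysin sequence of $f$ gives $y_-=e_{k+1}c$ for some $c\in\Heta^0(V_{k+1})$. As $\partial c\in\Heta^{-2j}(V_k)=0$, the class $c$ comes from $V_k$. Therefore $\partial(e_{k+1})\,c=\partial y_-=1$, and Lemma \ref{split} applies.
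\end{proof}

\begin{remark}
The conclusion of the lemma also follows from the values of the Euler classes found in \cite[\S 3]{Peng2}; for $k=0$, compare \cite[\S 3]{AF}. The proof above avoids computing them.
\end{remark}

\subsection{The induction}

\begin{proof}[Proof of Proposition \ref{additive}]
If $n$ is odd, we start from $V_0$ and the empty system $G_{n,0}$. If $n$ is even, we start from $V_1=\afnz{n}$ and the class $\alpha_{n-1}$ given by \eqref{spheres}. In both cases $n-k$ is odd. We therefore assume the result for some $k$ with $n-k=2j+1$, and deduce it for $k+1$ and, if $j\geq1$, for $k+2$. Put $A=\Heta^*(V_k)$.

If $j=0$, the determinant identifies $Q_k^\circ$ with $\Gm\times V_k$. By \eqref{Gm}, adjoining $\gamma_0:=[\det]$ gives a simple system for $V_{k+1}=\GL_n$.

Let $j\geq1$. By Lemma \ref{key}, adjoining $\gamma=\gamma_{2j}:=e_{k+1}$ gives a simple system for $V_{k+1}$. The elements of $G_{n,k}$ have odd degree, and all except possibly $\alpha_{n-1}$ have degree at least $4j+3$. A basis monomial of $A$ of positive even degree has at least two factors, so its degree exceeds $4j$. Hence
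\begin{equation}\label{gammaSq}
\gamma^2\in\Heta^{4j}(V_{k+1})=A^{4j}\oplus\gamma A^{2j}=0.
\end{equation}
Multiplication by $\gamma$ on $A\oplus\gamma A$ thus has kernel and image both equal to $\gamma A$, and the Gysin sequence of $V_{k+2}\to V_{k+1}$ becomes
\[
0\to A\to\Heta^*(V_{k+2})\xrightarrow{\partial}\gamma A\to0.
\]
Here $\gamma A$ is free on $\gamma$, and $\partial$ lowers degrees by $2j-1$. Let $\beta_{4j-1}\in\Heta^{4j-1}(V_{k+2})$ be any class with
\begin{equation}\label{betaDef}
\partial\beta_{4j-1}=e_{k+1}.
\end{equation}
Then $1,\beta_{4j-1}$ is a basis of $\Heta^*(V_{k+2})$ over $A$. So $G_{n,k+2}=G_{n,k}\cup\{\beta_{4j-1}\}$ is a simple system.
\end{proof}

\section{Ring Structures}\label{ring}

Given a simple system, the ring is determined by graded commutativity and the squares of the generators. Indeed, the algebra presented by these relations is spanned by the square-free monomials, and these map to a basis. By Lemma \ref{motive} this applies over $S$, and it is enough to compute the squares over $K$.

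\subsection{Stiefel varieties}

\begin{theorem}\label{SVRing}
The simple system $G_{n,k}$ can be chosen so that $\gamma_0^2=[-1]\gamma_0$ and all other generators have square zero. Consequently, Theorem \ref{introRing} holds.
\end{theorem}
\begin{proof}
We compute each square on the variety where the generator was introduced. We have $\alpha_{n-1}^2\in\Heta^{2n-2}(\afnz{n})=0$ since $n\geq2$, and $\gamma_{2j}^2=0$ for $j\geq1$ by \eqref{gammaSq}. Also
\[
\gamma_0^2=(\form{\det}-1)^2=-2\gamma_0=[-1]\gamma_0.
\]
It remains to treat $\beta_{4j-1}\in\Heta^*(V_{k+2})$, where $n-k=2j+1$.

If $n$ is odd, the elements of $G_{n,k+2}$ have the distinct odd degrees $4j-1,4j+3,\ldots$. A basis monomial of positive even degree then has degree at least $8j+2$, so $\beta_{4j-1}^2\in\Heta^{8j-2}(V_{k+2})=0$.

If $n$ is even, write $\af^{n+1}=\af^1\times\af^n$. Placing the first basis vector in front of a frame defines maps $\iota:V_l(\af^n)\to V_{l+1}(\af^{n+1})$ for all $l$. They are compatible with the sphere bundles of the two towers, and they identify $\iota^*Q_{l+1}$ with $Q_l$ as oriented bundles. So $\iota^*$ preserves Euler classes and commutes with $\partial$. The pullback of the class $\beta_{4j-1}$ of $V_{k+3}(\af^{n+1})$ therefore satisfies \eqref{betaDef}, and we take it as our generator. Its square is zero because $n+1$ is odd.
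\end{proof}

\begin{remark}
For even $n$, a count of degrees as in \cite[\S 4.2]{Peng1} does not suffice by itself. For $\SL_4$, the square $\beta_3^2$ has the same degree as the basis element $\alpha_3\beta_3$, and graded commutativity only gives $2\beta_3^2=0$. This is the reason for passing to $n+1$.
\end{remark}

\subsection{Symplectic groups and their quotients}

We finish with the ring structure in the symplectic case, which is also due to Peng \cite[\S 4.3]{Peng1}.

\begin{theorem}
The ring $\HH^{*,*}(\Sp_{2n}/\Sp_{2m})$ is the exterior algebra over $\HH^{*,*}(S)$ on $b_{m+1},\ldots,b_n$.
\end{theorem}
\begin{proof}
The $b_i$ have odd degree and even weight, so they anticommute. Expand $b_i^2\in\HH^{8i-2,4i}(X_{i-1})$ in the basis $b_I$, where $I\subset\{i,\ldots,n\}$. The coefficient of $b_I$ lies in $\HH^{p,q}(K)$, with
\[
q=4i-2\sigma(I),\qquad p-q=q+|I|-2.
\]
If $I$ is empty, then $p>q$. If $|I|=1$, then $p-q=q-1$ with $q$ even, so either $p>q$ or $p<q\leq0$. If $|I|\geq2$, then $\sigma(I)\geq2i+|I|-1$, so $q\leq2-2|I|$ and $p<q<0$. In every case the coefficient vanishes by \eqref{vanish}.
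\end{proof}

\begin{thebibliography}{99}

\bibitem{Big}
Shahram Biglari.
\newblock Motives of reductive groups.
\newblock {\em American Journal of Mathematics}, 134(1):235--257, 2012.

\bibitem{Wil}
Ben Williams.
\newblock The motivic cohomology of Stiefel varieties.
\newblock {\em Journal of K-theory}, 10(1):141--163, 2012.

\bibitem{BCDFO}
Tom Bachmann, Baptiste Calm\`es, Fr\'ed\'eric D\'eglise, Jean Fasel, and Paul Arne {\O}stv{\ae}r.
\newblock Milnor-Witt motives.
\newblock arXiv:2004.06634.

\bibitem{Peng1}
Keyao Peng.
\newblock Milnor-Witt motivic cohomology and linear algebraic groups.
\newblock arXiv:2306.05260, 2023.

\bibitem{ADN}
Aravind Asok, Fr\'ed\'eric D\'eglise, and Jan Nagel.
\newblock The homotopy Leray spectral sequence.
\newblock In {\em Motivic Homotopy Theory and Refined Enumerative Geometry}, Contemporary Mathematics 745, 2020.

\bibitem{Peng2}
Keyao Peng.
\newblock Milnor-Witt motivic decomposition of Stiefel varieties.
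\newblock arXiv:2412.13747, 2024.

\bibitem{CMV}
Martin \v{C}adek, Mamoru Mimura, and Ji\v{r}\'{\i} Van\v{z}ura.
\newblock The cohomology rings of real Stiefel manifolds with integer coefficients.
\newblock {\em Journal of Mathematics of Kyoto University}, 43, 2003.

\bibitem{Lev}
Marc Levine.
\newblock Aspects of enumerative geometry with quadratic forms.
\newblock {\em Documenta Mathematica}, 25:2179--2239, 2020.

\bibitem{AnaSL}
Alexey Ananyevskiy.
\newblock SL-oriented cohomology theories.
\newblock In {\em Motivic Homotopy Theory and Refined Enumerative Geometry}, Contemporary Mathematics 745, 2020. arXiv:1901.01597.

\bibitem{Hau}
Olivier Haution.
\newblock Odd rank vector bundles in eta-periodic motivic homotopy theory.
\newblock arXiv:2203.06021, 2022.

\bibitem{Hat}
Allen Hatcher.
\newblock {\em Algebraic Topology}.
\newblock Cambridge University Press, 2002.

\bibitem{DI}
Daniel Dugger and Daniel Isaksen.
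\newblock Motivic cell structures.
\newblock {\em Algebraic \& Geometric Topology}, 5:615--652, 2005.

\bibitem{AnaPB}
Alexey Ananyevskiy.
\newblock The special linear version of the projective bundle theorem.
\newblock {\em Compositio Mathematica}, 151(3):461--501, 2015.

\bibitem{HMW}
Thomas Hudson, \'Akos K. Matszangosz, and Matthias Wendt.
\newblock Chow-Witt rings and topology of flag varieties.
\newblock arXiv:2302.11003, 2023.

\bibitem{Mor}
Fabien Morel.
\newblock {\em $\mathbb{A}^1$-algebraic topology over a field}.
\newblock Lecture Notes in Mathematics 2052. Springer, 2012.

\bibitem{AnaTh}
Alexey Ananyevskiy.
\newblock Thom isomorphisms in triangulated motivic categories.
\newblock {\em Algebraic \& Geometric Topology}, 21, 2021. arXiv:2004.12408.

\bibitem{AF}
Aravind Asok and Jean Fasel.
\newblock A cohomological classification of vector bundles on smooth affine threefolds.
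\newblock {\em Duke Mathematical Journal}, 163(14):2561--2601, 2014.

\end{thebibliography}

\end{document}
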